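\documentclass[reqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title[Spectrum formula for the Hatano-Nelson model]{A short proof of the spectrum formula for the Hatano-Nelson model with uniquely ergodic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the formula of Wang, Wang, You and Zhou, which recovers the spectrum of the strictly ergodic Hatano-Nelson model from the spectrum and the Lyapunov exponent of the underlying Schr\"odinger operator. The proof rests on one Wronskian identity and on the uniform convergence of Birkhoff averages. It uses no hyperbolicity theory, and it shows that the base dynamics need be neither connected nor minimal.
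\end{abstract}

\maketitle

\section{Introduction}

Given a bounded potential $V:\Z\rightarrow\mathbb{C}$ and a parameter $g\in\R$, the Hatano-Nelson model is the operator on $\ell^{2}(\Z)$ acting by
\begin{equation*}
[\mathcal{H}(g)u]_{n}=-\e^{g}u_{n+1}-\e^{-g}u_{n-1}+V(n)u_{n}.
\end{equation*}
Hatano and Nelson \cite{HN96} introduced it to describe the depinning of flux lines in superconductors. It is formally conjugate to the Schr\"odinger operator $\mathcal{H}(0)$ through multiplication by $\e^{ng}$. This multiplication is unbounded, and the two spectra can be very different.

We are concerned with potentials generated by a homeomorphism $T$ of a compact metric space $X$ and a function $v\in C^{0}(X,\mathbb{C})$:
\begin{equation}\label{model}
[\mathcal{H}(g,x)u]_{n}=-\e^{g}u_{n+1}-\e^{-g}u_{n-1}+v(T^{n}x)u_{n},\quad x\in X.
\end{equation}
The spectrum of \eqref{model} on $\ell^{2}(\Z)$ is written $\Sigma_{x}(g)$.

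For real random potentials, Goldsheid and Khoruzhenko \cite{GK00} showed that the non-real eigenvalues of large periodic truncations gather along a level set of the Lyapunov exponent. Davies \cite{Dav01} found that the spectrum on $\ell^{2}(\Z)$ can nevertheless fill a two-dimensional region. Wang, Wang, You and Zhou \cite{WWYZ} then discovered that, for strictly ergodic potentials, the Lyapunov exponent does govern the spectrum on $\ell^{2}(\Z)$. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{The Hatano-Nelson model on $\ell^{2}(\Z)$ with uniquely ergodic potentials}

The system $(X,T)$ is \textit{uniquely ergodic} if it carries exactly one invariant Borel probability measure $\mu$, and \textit{strictly ergodic} if it is also minimal. Under minimality, $\Sigma_{x}(g)$ does not depend on $x$ \cite{BLLS}, and one writes $\Sigma(g)$.

For $E\in\mathbb{C}$, the transfer matrices of the Schr\"odinger operator are $A_{0}=I$ and
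\begin{equation*}
A_{N}(x)=S_{E}(T^{N-1}x)\cdots S_{E}(x),\qquad
S_{E}(x)=\begin{pmatrix}v(x)-E&-1\\1&0\end{pmatrix}.
\end{equation*}
Their Lyapunov exponent is
\begin{equation*}
L(E)=\lim_{N\rightarrow\infty}\frac{1}{N}\int_{X}\log\|A_{N}\|\,\mathrm{d}\mu\geqslant 0,
\end{equation*}
where the limit exists because the integrals form a subadditive sequence. As in \cite{WWYZ}, put
\begin{equation*}
\mathcal{E}_{-}=\{E:L(E)<g\},\quad \mathcal{E}_{0}=\{E:L(E)=g\},\quad \mathcal{E}_{+}=\{E:L(E)>g\}.
\end{equation*}
We prove the spectrum formula in the following form.

\begin{theorem}\label{spec}
Let $T$ be a uniquely ergodic homeomorphism of a compact metric space $X$, let $v\in C^{0}(X,\mathbb{C})$, and let $g>0$. Then for every $x\in X$,
\begin{equation*}
\Sigma_{x}(g)=\mathcal{E}_{0}\cup(\Sigma_{x}(0)\cap\mathcal{E}_{+}).
\end{equation*}
In particular, $\Sigma(g)=\mathcal{E}_{0}\cup(\Sigma(0)\cap\mathcal{E}_{+})$ when $(X,T)$ is strictly ergodic.
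\end{theorem}

\begin{remark}
The main theorem of \cite{WWYZ} (Theorem 1.1 there) is the case in which $(X,T)$ is strictly ergodic and $X$ is connected.
\end{remark}

Since $X$ may be disconnected, subshifts are allowed. For example, let $\alpha\in(0,1)$ be irrational and $\lambda>0$. The \textit{Sturmian potentials} arise from the shift $T$ on the orbit closure $X\subseteq\{0,1\}^{\Z}$ of $(\chi_{[1-\alpha,1)}(n\alpha \bmod 1))_{n\in\Z}$, with $v(x)=\lambda x_{0}$.

\begin{corollary}\label{sturm}
For Sturmian potentials, $\Sigma(g)=\{E:L(E)=g\}$ for every $g>0$.
\end{corollary}

\subsection{Comparison with earlier work}

The only previous proof known to us is the one in \cite{WWYZ}, which goes through hyperbolic dynamics. For one inclusion it uses the Sacker-Sell spectrum, the theorem of Johnson, Palmer and Sell on its boundary \cite{JPS87}, the Sacker-Sell criterion for exponential dichotomy \cite{SS76}, and Weyl sequences. For the other it builds the resolvent from Furman's uniform upper bound \cite{Fur97}, the non-self-adjoint version of Johnson's theorem \cite{GJYZ}, and the Oseledets-Ruelle theorem.

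None of these theorems is assumed below, and no invariant splitting is constructed. We work with the entries of the resolvent at a single point $x$. A Wronskian identity shows that they are submultiplicative, and also that they are small wherever the transfer matrices are large. Averaging along the orbit then turns any growth rate below $L(E)$ into decay at rate $L(E)$. This one estimate gives both inclusions on $\mathcal{E}_{+}$. The set $\mathcal{E}_{0}$ requires no further estimate, because the resolvent jumps as $g$ crosses $L(E)$.

Several ingredients are borrowed. The conjugation by $\e^{ng}$ is the imaginary gauge transformation of \cite{HN96}. The triangular resolvent on $\mathcal{E}_{-}$ is taken from \cite[Section 3.2]{WWYZ}, and we only shorten its verification. Lemma \ref{average} is the standard argument for Furman's bound \cite{Fur97}, written for a single orbit. For $g=0$, Lemma \ref{identity} is a consequence of the classical product formula for the Green's function (see \cite[Chapter 1]{Tes}), and the decay in Proposition \ref{below} appears in \cite[Section 3.2]{WWYZ}. In the self-adjoint case, Marx \cite{Marx} and Zhang \cite{Zhang} (who credits Schlag) derived hyperbolicity from the Green's function by estimates of Combes-Thomas type \cite{CT}. What we add is the self-improving estimate that starts from an arbitrary $|g|<L(E)$, and the short deduction of the theorem from it.

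\section{Preliminary}

Throughout Sections 2 and 3, $(X,T)$ is uniquely ergodic, and $x\in X$ and $E\in\mathbb{C}$ are fixed. We write
\begin{equation*}
L=L(E),\qquad J=\mathcal{H}(0,x)-E,\qquad A(m,n)=A_{m-n}(T^{n}x)\quad(m\geqslant n).
\end{equation*}
The matrix $J$ is tridiagonal, so it acts on arbitrary sequences, and it equals its transpose $J^{\top}$. A \textit{solution} is any sequence $u$ with $Ju=0$. The letter $C$ stands for positive constants which may change from line to line but never depend on the lattice sites.

\subsection{Wronskians and transfer matrices}

The Wronskian $W_{k}=r_{k}c_{k-1}-r_{k-1}c_{k}$ of any two sequences $r,c$ satisfies
\begin{equation}\label{green}
W_{k+1}-W_{k}=r_{k}(Jc)_{k}-(Jr)_{k}c_{k}.
\end{equation}
Let $D(\cdot,q)$ be the solution with $D(q,q)=0$ and $D(q+1,q)=1$. If $r$ and $c$ are solutions, then their Wronskian is a constant $W$, and
\begin{equation}\label{minor}
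r_{p}c_{q}-r_{q}c_{p}=W\,D(p,q),
\end{equation}
since both sides are solutions in $p$ and they agree at $p=q$ and $p=q+1$. Choosing a pair with $W=1$ shows that $D(p,q)=-D(q,p)$. Finally, $A(m,n)$ sends $(u_{n},u_{n-1})^{\top}$ to $(u_{m},u_{m-1})^{\top}$ for every solution $u$, so
\begin{equation}\label{entries}
A(m,n)=\begin{pmatrix}D(m,n-1)&-D(m,n)\\ D(m-1,n-1)&-D(m-1,n)\end{pmatrix}.
\end{equation}

\subsection{Green's matrices}

For a $\Z\times\Z$ matrix $M$ and $g\in\R$, set
\begin{equation*}
M^{g}(m,n)=\e^{(n-m)g}M(m,n).
\end{equation*}
Thus $J^{g}=\mathcal{H}(g,x)-E$. We call $M$ \textit{bounded} if it is the matrix of a bounded operator on $\ell^{2}(\Z)$. By Young's inequality, this holds whenever $|M(m,n)|\leqslant C\e^{-\delta|m-n|}$ for some $\delta>0$.

We call $G$ a \textit{Green's matrix} if $JG=GJ=I$ entry by entry. These products involve only finite sums, and no growth condition is imposed on $G$. Since $(JG)^{g}=J^{g}G^{g}$ and $(GJ)^{g}=G^{g}J^{g}$,
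\begin{equation}\label{gauge}
E\notin\Sigma_{x}(g)\iff G^{g}\text{ is bounded for some Green's matrix }G,
\end{equation}
and in that case $(J^{g})^{-1}=G^{g}$.

\subsection{Submultiplicative functions}

The only fact we take from ergodic theory is that, by unique ergodicity, $\frac{1}{l}\sum_{k=0}^{l-1}f\circ T^{k}\rightarrow\int_{X}f\,\mathrm{d}\mu$ uniformly on $X$ for every continuous $f$ \cite[Theorem 6.19]{Wal}.

\begin{lemma}\label{average}
Let $\gamma(m,n)\geqslant0$ be defined for integers $m>n$, and let $f_{N}\in C^{0}(X,\R)$ for $N\geqslant1$. Suppose that
\begin{equation*}
\gamma(m,n)\leqslant\gamma(m,k)\gamma(k,n)\quad\text{and}\quad\gamma(n+N,n)\leqslant\exp f_{N}(T^{n}x)
\end{equation*}
for all $n<k<m$ and $N\geqslant1$. If $b>\inf_{N}\frac{1}{N}\int_{X}f_{N}\,\mathrm{d}\mu$, then $\gamma(m,n)\leqslant C\e^{b(m-n)}$ for all $m>n$.
\end{lemma}

\begin{proof}
Fix $N$ with $\int_{X}f_{N}\,\mathrm{d}\mu<Nb$. Cut $[n,m]$ at the points of one residue class modulo $N$. This produces intervals $[k,k+N]$ and at most two shorter intervals, on which $\gamma\leqslant C$. The product of $\gamma$ over all the pieces is at least $\gamma(m,n)$. As the residue class varies, each $[k,k+N]\subseteq[n,m]$ occurs exactly once. Multiplying the $N$ inequalities gives
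\begin{equation*}
\gamma(m,n)^{N}\leqslant C\exp\sum_{n\leqslant k\leqslant m-N}f_{N}(T^{k}x)\leqslant C\e^{Nb(m-n)},
\end{equation*}
where the last step is the uniform convergence of the Birkhoff averages of $f_{N}$.
\end{proof}

\section{Hatano-Nelson model on $\ell^{2}(\Z)$}

By \eqref{gauge}, we have to decide for which $g$ some Green's matrix becomes bounded. There is a triangular one that serves all $g>L$, while one that serves a single point of $(-L,L)$ serves the whole interval. These are the following two propositions.

\begin{proposition}\label{above}
Let $K(m,n)=-D(m,n)$ for $m>n$ and $K(m,n)=0$ for $m\leqslant n$. Then $K$ is a Green's matrix, and $K^{g}$ is bounded for every $g>L$.
\end{proposition}

\begin{proposition}\label{below}
Let $G$ be a Green's matrix such that $G^{g}$ is bounded for some $g\in(-L,L)$. Then for every $\varepsilon>0$ there is $C$ such that
\begin{equation}\label{decay}
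|G(m,n)|\leqslant C\e^{-(L-\varepsilon)|m-n|}\quad\text{for all }m,n\in\Z.
\end{equation}
Consequently, $G^{h}$ is bounded for every $h\in(-L,L)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{spec}]
There are three cases.

\smallskip
{\bf Case 1:} $E\in\mathcal{E}_{-}$. Proposition \ref{above} and \eqref{gauge} give $E\notin\Sigma_{x}(g)$.

\smallskip
{\bf Case 2:} $E\in\mathcal{E}_{+}$. Both $0$ and $g$ lie in $(-L,L)$. By Proposition \ref{below} and \eqref{gauge}, $E\in\Sigma_{x}(g)$ if and only if $E\in\Sigma_{x}(0)$.

\smallskip
{\bf Case 3:} $E\in\mathcal{E}_{0}$, so that $L=g>0$. Suppose that $J^{g}$ is invertible. Since $J^{h}$ is norm continuous in $h$, the inverse $(J^{h})^{-1}$ exists and is norm continuous for $h$ near $g$. Apply Proposition \ref{below} at one such $h\in(0,g)$. Together with Proposition \ref{above}, it yields a Green's matrix $G$ with
\begin{equation*}
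(J^{h})^{-1}=G^{h}\quad\text{for }0\leqslant h<g,\qquad (J^{h})^{-1}=K^{h}\quad\text{for }h>g.
\end{equation*}
Letting $h\rightarrow g$ from both sides in each entry, we get $G=K$. But $G=J^{-1}$ is symmetric because $J$ is, whereas $K(1,0)=-1$ and $K(0,1)=0$. This contradiction shows that $E\in\Sigma_{x}(g)$.
\end{proof}

\subsection{Proof of Proposition \ref{above}}

\begin{proof}
The column $K(\cdot,n)$ vanishes on $(-\infty,n]$ and equals the solution $-D(\cdot,n)$ on $[n,\infty)$. As $K(n+1,n)=-1$, this gives $JK=I$. The row $K(m,\cdot)$ vanishes on $[m,\infty)$ and, by the antisymmetry of $D$, equals the solution $D(\cdot,m)$ on $(-\infty,m]$. As $K(m,m-1)=-1$, this gives $KJ=I$.

Let $L<b<g$. By \eqref{entries} and Lemma \ref{average}, applied to $\gamma(m,n)=\|A(m,n)\|$ and $f_{N}=\log\|A_{N}\|$,
\begin{equation*}
|K^{g}(m,n)|\leqslant\e^{-g(m-n)}\|A(m,n)\|\leqslant C\e^{-(g-b)(m-n)}\quad\text{for }m>n.
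\end{equation*}
Hence $K^{g}$ is bounded.
\end{proof}

\subsection{Proof of Proposition \ref{below}}

We first apply \eqref{minor} to a row and a column of $G$.

\begin{lemma}\label{identity}
Let $G$ be a Green's matrix such that $G^{g}$ is bounded for some $g\in\R$. If $j<i$ and $j\leqslant p,q\leqslant i$, then
\begin{equation}\label{key}
G(i,j)D(p,q)=G(i,p)G(q,j)-G(i,q)G(p,j).
\end{equation}
\end{lemma}

\begin{proof}
Let $r_{k}=G(i,k)$ and $c_{k}=G(k,j)$, so that $Jr=\delta_{i}$ and $Jc=\delta_{j}$. We have
\begin{equation*}
r_{k}c_{l}=\e^{(i-j+l-k)g}\,G^{g}(i,k)\,G^{g}(l,j),
\end{equation*}
and the rows and columns of $G^{g}$ lie in $\ell^{2}(\Z)$. Taking $|k-l|=1$, we see that the Wronskian $W_{k}$ of $r$ and $c$ tends to $0$ as $k\rightarrow-\infty$. Summing \eqref{green} over $k\leqslant j$ therefore gives $W_{j+1}=r_{j}=G(i,j)$. Since $(Jr)_{k}=(Jc)_{k}=0$ for $j<k<i$, the sequences $r$ and $c$ agree on $[j,i]$ with two solutions, whose Wronskian is $W_{j+1}$. Now \eqref{key} is \eqref{minor}.
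\end{proof}

\begin{proof}[Proof of Proposition \ref{below}]
For $m>n$, let
\begin{equation*}
\gamma(m,n)=2\max\big\{|G(i,j)|:\ i\in\{m-1,m\},\ j\in\{n-1,n\}\big\}.
\end{equation*}
If $n<k<m$, then \eqref{key} applies with $(p,q)=(k,k-1)$. As $D(k,k-1)=1$, it gives
\begin{equation}\label{submult}
\gamma(m,n)\leqslant\gamma(m,k)\gamma(k,n).
\end{equation}

Call $a\in\R$ \textit{admissible} if there is $C$ such that $|G(i,j)|\leqslant C\e^{a(i-j)}$ for all $i\geqslant j$. We claim that
\begin{equation}\label{improve}
\text{if }a\geqslant0\text{ is admissible, then so is every }b>2a-L.
\end{equation}
To see this, let $m-n\geqslant2$ and let $i,j$ be as in the definition of $\gamma(m,n)$. Use \eqref{key} again, now with $p\in\{m-2,m-1\}$ and $q\in\{n,n+1\}$. The four differences $i-p$, $q-j$, $i-q$, $p-j$ lie in $[0,m-n]$, so the right side has modulus at most $C\e^{2a(m-n)}$. By \eqref{entries}, the numbers $D(p,q)$ on the left side are, up to sign, the four entries of $A(m-1,n+1)$. Moreover $\|A(m,n)\|\leqslant C\|A(m-1,n+1)\|$, because $\sup_{X}\|S_{E}\|<\infty$. Hence
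\begin{equation}\label{product}
\gamma(m,n)\,\|A(m,n)\|\leqslant C\e^{2a(m-n)}.
\end{equation}
This also holds for $m-n=1$, where both factors on the left are at most $C$. By \eqref{submult} and \eqref{product}, Lemma \ref{average} applies with
\begin{equation*}
f_{N}=\log C+2aN-\log\|A_{N}\|,\qquad\text{for which}\quad\frac{1}{N}\int_{X}f_{N}\,\mathrm{d}\mu\rightarrow2a-L.
\end{equation*}
For $b>2a-L$ and $i\geqslant j$ we obtain $|G(i,j)|\leqslant\gamma(i+1,j)\leqslant C\e^{b(i-j)}$, which proves \eqref{improve}.

Since $G^{g}$ is bounded, $|g|$ is admissible. So the infimum $\beta$ of the non-negative admissible numbers satisfies $\beta\leqslant|g|<L$, and thus $2\beta-L<\beta$. By \eqref{improve}, every $b>2\beta-L$ is admissible. This forces $\beta=0$, and therefore every $b>-L$ is admissible.

We have proved \eqref{decay} for $m\geqslant n$. For $m\leqslant n$, apply the same result to the Green's matrix $G^{\top}$, for which $(G^{\top})^{-g}=(G^{g})^{\top}$ is bounded. Finally, if $|h|<L$, then \eqref{decay} with $\varepsilon<L-|h|$ shows that $G^{h}$ is bounded.
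\end{proof}

\section{An application of Theorem \ref{spec}}

\begin{proof}[Proof of Corollary \ref{sturm}]
Sturmian subshifts are strictly ergodic, and for Sturmian potentials $L(E)=0$ for all $E\in\Sigma(0)$; see \cite{BIST} and the survey \cite{Dam}. (The opposite sign of the hopping terms in those papers is removed by $u_{n}\mapsto(-1)^{n}u_{n}$.) Hence $\Sigma(0)\cap\mathcal{E}_{+}=\emptyset$ for $g>0$, and Theorem \ref{spec} gives $\Sigma(g)=\mathcal{E}_{0}$.
\end{proof}

\end{document}
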